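\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[Boundaries of Coxeter groups via inversion sets]{Topological boundaries of Coxeter groups via inversion sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems on Klisse's compactification of a finite rank Coxeter group: the group acts amenably on it, and it is small at infinity exactly when all reflection centralizers are finite, or equivalently when it is the Gromov compactification. Amenability follows from a count of short inversions and an explicit product measure. No trees, cube complexes or torsion-free subgroups are needed, and the resulting estimate depends only on the rank. The second theorem is proved without Moussong's hyperbolicity criterion and without affine Coxeter groups. We also recover the application to the Akemann-Ostrand property of Hecke-von Neumann algebras.
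\end{abstract}


\maketitle

\section*{Introduction}

Much of the large-scale geometry of a group can be read from its action on a space at infinity. The model case is Gromov's compactification of a word hyperbolic group \cite{Gromov}. Two of its features matter most for operator algebras: left translation extends to an amenable action, and right translation becomes trivial at infinity (see \cite[Chapter 5]{BrownOzawa}).

In \cite{Klisse} Klisse attached to every connected rooted graph $(K,o)$ a compactification $\overline{(K,o)}$ and a boundary $\partial(K,o)$. If $K$ is hyperbolic and locally finite, the identity of $K$ extends to a continuous surjection $\tilde{\phi}$ from $\overline{(K,o)}$ onto the Gromov compactification. For the Cayley graph of a Coxeter system $(W,S)$ the spaces are written $\overline{(W,S)}$ and $\partial(W,S)$. They occur in other forms in the work of Caprace-L\'ecureux \cite{Caprace} and Lam-Thomas \cite{Lam}. The purpose of this paper is to give simple proofs of the two principal theorems about these spaces, \cite[Theorems 0.2 and 0.3]{Klisse}. We obtain the first one in a quantitative form.

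\begin{theorem} \label{A}
For every Coxeter system $(W,S)$ of finite rank, $W$ acts amenably on $\overline{(W,S)}$ and on $\partial(W,S)$. More precisely, put $D:=5^{\#S}$. For each integer $n\geq1$ there is a locally constant map $m_{n}:\overline{(W,S)}\rightarrow\Prob(W)$, whose values are supported in the ball of radius $2Dn$ around $e$, such that
\[
\Vert w.m_{n}^{z}-m_{n}^{w.z}\Vert_{1}\leq11\,|w|\sqrt{D/n}\qquad\text{for all }w\in W,\ z\in\overline{(W,S)}.
\]
\end{theorem}

In \cite{Klisse} amenability is obtained by identifying $\overline{(W,S)}$ with a compactification from \cite{Caprace} and quoting a theorem of L\'ecureux \cite{Lecureux}. The recent papers \cite{MWY} and \cite{Lescure} rely on the same theorem. Its proof takes a torsion-free subgroup of finite index from Selberg's lemma, embeds $W$ into a product of possibly non-locally finite trees as in \cite{DJ}, extends the embedding to compactifications and adapts Kaimanovich's argument \cite{Kaimanovich} to these trees. Another possible route combines the cubulation of Niblo and Reeves \cite{NibloReeves} with boundary amenability for finite-dimensional CAT(0) cube complexes (\cite{BCGNW} and \cite[Theorem 5.11]{Duchesne}; see also \cite{SpakulaWright} for a short proof of property A).

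We regard a point $z\in\overline{(W,S)}$ as a set of reflections. A greedy selection and a volume comparison show that $z$ has at most $Dn$ elements of length at most $n$. We then retain the elements of $z$ independently at random, with a probability that decreases from $1$ to $0$ as their length grows past $n$. Applying a generator moves $O(n)$ parameters by $O(1/n)$ each. By independence these errors add up in $\ell^{2}$, which gives the bound $O(n^{-1/2})$. The constants do not involve the exponents $m_{st}$ of the system. In contrast, both the number of trees and the dimension of the cube complex above are at least the largest finite $m_{st}$.

The system $(W,S)$ is called \emph{small at infinity} if $w_{i}v\rightarrow z$ whenever $v\in W$ and $(w_{i})_{i}$ is a sequence in $W$ with limit $z\in\partial(W,S)$. Since $\overline{(W,S)}$ is metrizable, nets give the same notion.

\begin{theorem} \label{B}
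For a Coxeter system $(W,S)$ of finite rank the following are equivalent:
\begin{enumerate}
\item $(W,S)$ is small at infinity;
\item the centralizer $C_{W}(s)$ of each $s\in S$ is finite;
\item $W$ is word hyperbolic and $\tilde{\phi}:\overline{(W,S)}\rightarrow W\cup\partial_{h}W$ is a homeomorphism.
\end{enumerate}
\end{theorem}

The proof in \cite{Klisse} obtains hyperbolicity from Moussong's theorem \cite{Moussong} and a separate study of the affine Coxeter groups. We read (2) as saying that the walls of the Cayley graph are finite; an algebraic form of this condition appears in \cite{BCW}. Finite walls are bottlenecks, in the spirit of \cite{Manning}, and both parts of (3) follow at once. The two theorems yield \cite[Theorem 0.7]{Klisse}.

\begin{corollary} \label{C}
All Hecke-von Neumann algebras $\mathcal{N}_{q}(W)$ of a finite rank Coxeter system that is small at infinity satisfy the strong condition $(\mathcal{AO})$.
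\end{corollary}

Several ingredients have precedents. The description of boundary points by walls is known (see \cite{Caprace}, \cite{Lam}, \cite{MWY}), and we include a short proof. The action of $W$ on finite sets of walls underlies \cite{BJS}. A linear bound for short inversions, with a constant depending on the exponents, can also be deduced from the bound on pairwise crossing walls in \cite{NibloReeves}. Comparing product measures through their square roots is Kakutani's method \cite{Kakutani}, and one rotation per wall is used by Guentner and Higson \cite{GH} in their proof of weak amenability. Our contributions are the direct count in Proposition \ref{count}, the construction that turns it into amenability, and the direct proof of (2)$\Rightarrow$(3). No result of \cite{Klisse} is used. Its further theorems, on boundary actions in the sense of Furstenberg (since generalized in \cite{MWY}) and on embeddings of Hecke C$^{\ast}$-algebras, are not treated here.

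\medskip

\noindent\emph{Structure.} Section \ref{sec1} fixes notation and states the textbook facts that we use. Section \ref{sec2} recalls the compactification of a rooted graph and constructs $\tilde{\phi}$. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec3}, and Corollary \ref{C} in Section \ref{sec4}.

\section{Preliminaries and notation} \label{sec1}

\subsection{General notation}

We write $\sd$ for symmetric difference and $\chi_{A}$ for the indicator function of $A$. The power set $2^{X}$ of a countable set $X$ carries the product topology, which is compact and metrizable. An action of a countable group $G$ on a compact space $Y$ is \emph{amenable} if there are continuous maps $m_{n}:Y\rightarrow\Prob(G)$, $y\mapsto m_{n}^{y}$, with $\sup_{y}\Vert g.m_{n}^{y}-m_{n}^{g.y}\Vert_{1}\rightarrow0$ for all $g\in G$. Here $G$ acts on probability measures by push-forward.

\subsection{Graphs and hyperbolic compactifications}

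Graphs are countable, undirected, simplicial and connected. Let $K$ be a graph with path metric $d$ and root $o$. Put $|x|:=d(o,x)$ and $\langle x,y\rangle:=\frac{1}{2}(|x|+|y|-d(x,y))$. Write $x\leq y$ if $|y|=|x|+d(x,y)$. The triangle inequality gives
\begin{align}
\langle y,y'\rangle&\geq|x|\quad\text{if }x\leq y\text{ and }x\leq y', \label{lower}\\
\langle y,y'\rangle&\leq|x|\quad\text{if }x\text{ lies on a geodesic from }y\text{ to }y'. \label{upper}
\end{align}

The graph is \emph{hyperbolic} if, for some $\delta$, each side of each geodesic triangle lies within distance $\delta$ of the union of the other two. The \emph{Gromov boundary} $\partial_{h}K$ then consists of the sequences with $\langle x_{i},x_{j}\rangle\rightarrow\infty$, where $(x_{i})_{i}$ and $(y_{j})_{j}$ are identified if $\langle x_{i},y_{j}\rangle\rightarrow\infty$. Represent vertices by constant sequences. In the Hausdorff space $K\cup\partial_{h}K$ the vertices are isolated, and $\zeta\in\partial_{h}K$ has the neighborhood basis $U(\zeta,R)$, $R>0$. Here $\zeta'\in U(\zeta,R)$ means that $\liminf_{i,j}\langle x_{i},y_{j}\rangle>R$ for some representatives of $\zeta$ and $\zeta'$.

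\subsection{Coxeter groups}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $\T:=\{wsw^{-1}\mid w\in W,\ s\in S\}$ is its set of \emph{reflections}. The Cayley graph has edges $\{w,ws\}$ and root $e$. Thus $|w|$ is the word length and $\leq$ is the weak right order. We use three standard facts. For the first two see \cite[Sections 5.3--5.7]{Humphreys}, and for the third \cite[Theorem 3.2.1]{BB}.

\begin{enumerate}[label=(C\arabic*)]
\item $W$ acts linearly on a real vector space $V$ with basis $(\alpha_{s})_{s\in S}$ and preserves a symmetric bilinear form $B$ with $B(\alpha_{s},\alpha_{s})=1$. Each \emph{root} $w\alpha_{s}$ is \emph{positive} or \emph{negative}, meaning that its coordinates are all $\geq0$ or all $\leq0$. There is a bijection $t\mapsto\alpha_{t}$ from $\T$ to the positive roots with $t\beta=\beta-2B(\alpha_{t},\beta)\alpha_{t}$ for $\beta\in V$ and $w\alpha_{t}=\pm\alpha_{wtw^{-1}}$ for $w\in W$.
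\item The \emph{inversion set} $N(w):=\{t\in\T\mid w^{-1}\alpha_{t}\text{ is negative}\}$ has exactly $|w|$ elements.
\item Every non-empty subset of $(W,\leq)$ has a meet. Hence two elements $x,y$ with a common upper bound have a join $x\vee y$.
\end{enumerate}

In particular $N(s)=\{s\}$ for $s\in S$. In $v^{-1}\alpha_{t}=\pm\alpha_{v^{-1}tv}$ the minus sign occurs exactly for $t\in N(v)$. Applying $w^{-1}$ gives
\begin{equation} \label{cocycle}
N(vw)=N(v)\sd vN(w)v^{-1}.
\end{equation}
Together with (C2) this shows that
\begin{equation} \label{metric}
d(v,w)=\#(N(v)\sd N(w)),\qquad v\leq w\Longleftrightarrow N(v)\subseteq N(w).
\end{equation}
It also shows that
\begin{equation} \label{action}
w.A:=N(w)\sd wAw^{-1}
\end{equation}
defines an action of $W$ on $2^{\T}$ by homeomorphisms, with $w.N(v)=N(wv)$.

The \emph{wall} of $t\in\T$ is the set of edges $\{w,ws\}$ with $wsw^{-1}=t$. By \eqref{cocycle}, passing along such an edge changes the inversion set by exactly the element $t$. So every path from $v$ to $w$ uses an edge of the wall of each $t\in N(v)\sd N(w)$. By \eqref{metric}, a geodesic from $v$ to $w$ uses no edge of any other wall.

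\section{Boundaries of rooted graphs} \label{sec2}

\subsection{The construction}

We recall the definition from \cite{Klisse}. A sequence $(x_{i})_{i}$ in $K$ \emph{$o$-converges} if, for each $x\in K$, the truth value of $x\leq x_{i}$ is eventually constant. Identifying sequences with the same eventual values gives the set $\overline{(K,o)}$. For a class $z$ we write $x\leq z$ if $x\leq x_{i}$ eventually. The topology is generated by the sets $\mathcal{U}_{x}:=\{z\mid x\leq z\}$ and their complements. In other words, $\overline{(K,o)}$ is the closure of $K$ under the embedding
\[
K\rightarrow2^{K},\qquad y\mapsto\{x\in K\mid x\leq y\}.
\]
It is therefore compact and metrizable. The boundary $\partial(K,o)$ is the set of all $z$ with $\sup_{x\leq z}|x|=\infty$. It contains no vertex.

\begin{lemma} \label{isolated}
If $K$ is locally finite, then the vertices are isolated in $\overline{(K,o)}$ and all other points belong to $\partial(K,o)$.
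\end{lemma}

\begin{proof}
Let $z\notin\partial(K,o)$ and choose an integer $R$ with $|x|<R$ for all $x\leq z$. The complement of $\bigcup_{|x|=R}\mathcal{U}_{x}$ is an open neighborhood of $z$ that contains only finitely many vertices. Since $K$ is dense, it consists of these vertices. So $z$ is an isolated vertex.
\end{proof}

\subsection{Hyperbolic graphs}

The next proposition supplies the map in Theorem \ref{B}. Its proof is a condensed form of the proof of \cite[Theorem 0.1]{Klisse}.

\begin{proposition} \label{comparison}
Let $K$ be hyperbolic. Sending the limit of a sequence to its Gromov class defines a continuous map $\phi:\partial(K,o)\rightarrow\partial_{h}K$. If $K$ is locally finite, then $\phi$ is onto, and together with $\mathrm{id}_{K}$ it forms a continuous surjection $\tilde{\phi}:\overline{(K,o)}\rightarrow K\cup\partial_{h}K$.
\end{proposition}

\begin{proof}
Given $z\in\partial(K,o)$ and $R>0$, choose $x\leq z$ with $|x|>R$. If $x_{i}\rightarrow z$ and $y_{j}\rightarrow z'\in\mathcal{U}_{x}$, then $\liminf_{i,j}\langle x_{i},y_{j}\rangle>R$ by \eqref{lower}. As $R$ is arbitrary, the case $z'=z$ shows that $\phi(z)$ is well defined. The general case shows that all vertices and boundary points in $\mathcal{U}_{x}$ are sent into $U(\phi(z),R)$, which gives continuity at $z$.

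Let $K$ be locally finite. Continuity at the vertices follows from Lemma \ref{isolated}. A sequence representing $\zeta\in\partial_{h}K$ leaves every finite set, so a subsequence converges to some $z\in\partial(K,o)$. Then $\phi(z)=\zeta$.
\end{proof}

\begin{remark}
In \cite[Theorem 0.1]{Klisse} the surjectivity of $\phi$ is asserted without local finiteness, but it can then fail. Attach to $o$ a path of length $n$ for each $n\geq1$, and join any two vertices at the same distance from $o$ by an edge. This graph is quasi-isometric to a ray, so $\partial_{h}K$ is a point. Geodesics from $o$ run along the original paths. Hence $\mathcal{U}_{x}$ is a finite set of vertices for each $x\neq o$, and $\partial(K,o)$ is empty. The Cayley graphs considered below are locally finite and are not affected.
\end{remark}

\section{Boundaries of Coxeter groups} \label{sec3}

We abbreviate the compactification $\overline{(W,S)}$ and the boundary $\partial(W,S)$ of the rooted Cayley graph by $\overline{W}$ and $\partial W$.

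\subsection{Points as sets of reflections}

\begin{proposition} \label{model}
The map $N$ extends to a homeomorphism from $\overline{W}$ onto the closure of $N(W)$ in $2^{\T}$. In particular, left multiplication extends to an action on $\overline{W}$ by homeomorphisms. This action is given by \eqref{action} and preserves $\partial W=\overline{W}\setminus W$.
\end{proposition}

\begin{proof}
Put $U_{x}:=\{w\in W\mid x\leq w\}$ and $H_{t}:=\{w\in W\mid t\in N(w)\}$. Let $\mathfrak{B}$ be the Boolean algebra generated by the sets $U_{x}$. We claim that $sU_{x}\in\mathfrak{B}$ for all $s\in S$ and $x\in W$. By \eqref{cocycle} and \eqref{metric},
\[
sU_{x}=U_{sx}\setminus U_{s}\qquad\text{if }s\leq x.
\]
If $s\nleq x$, this formula applied to $sx$ gives $s(U_{x}\setminus U_{s})=U_{sx}$. The remaining part $U_{x}\cap U_{s}$ is empty or equal to $U_{x\vee s}$ by (C3), and the formula applies to $x\vee s$. This proves the claim, so $\mathfrak{B}$ is $W$-invariant.

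For $t=vsv^{-1}$, the set $H_{t}$ is $vU_{s}$ or its complement by \eqref{cocycle}. Hence $H_{t}\in\mathfrak{B}$. Conversely, $U_{x}=\bigcap_{t\in N(x)}H_{t}$. So each coordinate of either of the embeddings $W\rightarrow2^{W}$ and $W\rightarrow2^{\T}$ is a function of finitely many coordinates of the other. The identity of $W$ therefore extends to continuous maps between the two closures in both directions. By density they are mutually inverse.
\end{proof}

From now on we view the points of $\overline{W}$ as subsets of $\T$.

\subsection{Counting short inversions}

Put $\Phi_{w}:=\{\alpha_{t}\mid t\in N(w)\}$. A root that is a non-negative linear combination of elements of $\Phi_{w}$ is again in $\Phi_{w}$. The \emph{height} $h(\beta)$ of $\beta\in V$ is the sum of its coordinates. The following lemma is familiar from the theory of dominance of roots \cite{BrinkHowlett}.

\begin{lemma} \label{angle}
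If $\alpha,\beta\in\Phi_{w}$, then $B(\alpha,\beta)>-1$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\beta\in\Phi_{w}$. Choose $\alpha_{t}\in\Phi_{w}$ of maximal height subject to $c:=-B(\alpha_{t},\beta)\geq1$. The root $t\beta=\beta+2c\alpha_{t}$ lies in $\Phi_{w}$ and is higher than $\alpha_{t}$. But $B(t\beta,\beta)=1-2c^{2}\leq-1$, a contradiction.
\end{proof}

\begin{proposition} \label{count}
Let $D:=5^{\#S}$. For all $z\in\overline{W}$ and $n\geq1$,
\[
\#\{t\in z\mid|t|\leq n\}\leq Dn.
\]
\end{proposition}

\begin{proof}
Only finitely many reflections have length at most $n$, so by density we may assume that $z=N(w)$. Start with the set $\{\alpha_{t}\mid t\in N(w),\ |t|\leq n\}$ and repeat the following step until nothing is left: select a remaining root $\alpha_{t}$ of maximal height, and delete all remaining $\beta$ with $B(\alpha_{t},\beta)\geq\frac{1}{2}$. This deletes $\alpha_{t}$ itself.

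\emph{Each step deletes at most $n$ roots:} A deleted root $\beta$ satisfies
\[
h(t\beta)=h(\beta)-2B(\alpha_{t},\beta)h(\alpha_{t})\leq h(\beta)-h(\alpha_{t})\leq0.
\]
So $t\beta$ is negative, that is, $\beta\in\Phi_{t}$. By (C2), $\#\Phi_{t}=|t|\leq n$.

\emph{There are at most $D$ steps:} Let $\gamma_{1},\dots,\gamma_{k}$ be the selected roots. By construction and Lemma \ref{angle} we have $-1<B(\gamma_{i},\gamma_{j})<\frac{1}{2}$ for $i\neq j$, while $B(\gamma_{i},\gamma_{i})=1$. In the supremum norm, the rows of the matrix $(B(\gamma_{i},\gamma_{j}))_{i,j}$ thus have norm $1$ and mutual distances greater than $\frac{1}{2}$. They span a space of dimension $r\leq\dim V=\#S$. In that space the balls of radius $\frac{1}{4}$ around the rows are disjoint and lie in the ball of radius $\frac{5}{4}$ around $0$. Comparing volumes gives $k\leq5^{r}\leq D$.
\end{proof}

\subsection{Amenability}

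Let $Q$ be the set of finite subsets of $\T$. It is invariant under the action \eqref{action}. We first construct measures on $Q$ and then move them to $W$.

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Product measures:} For a finitely supported function $\theta:\T\rightarrow[0,\frac{\pi}{2}]$ put
\[
\xi_{\theta}(A):=\prod_{t\in A}\sin\theta(t)\prod_{t\in\T\setminus A}\cos\theta(t),\qquad A\in Q.
\]
This vanishes unless $A$ is contained in the support of $\theta$. If $\eta$ is a second such function, summing over $A$ gives
\[
\sum_{A\in Q}\xi_{\theta}(A)\xi_{\eta}(A)=\prod_{t\in\T}\cos(\theta(t)-\eta(t))\geq1-\tfrac{1}{2}\Vert\theta-\eta\Vert_{2}^{2}.
\]
Here we used $1-\cos a\leq a^{2}/2$, and $\prod(1-a_{t})\geq1-\sum a_{t}$ for $a_{t}\in[0,1]$. Thus $\mu_{\theta}:=\xi_{\theta}^{2}$ is a probability measure on $Q$, and by the Cauchy-Schwarz inequality
\begin{equation} \label{hellinger}
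\Vert\mu_{\theta}-\mu_{\eta}\Vert_{1}\leq\Vert\xi_{\theta}+\xi_{\eta}\Vert_{2}\,\Vert\xi_{\theta}-\xi_{\eta}\Vert_{2}\leq2\Vert\theta-\eta\Vert_{2}.
\end{equation}
A generator $s\in S$ acts by $s.A=\{s\}\sd sAs$, which flips the coordinate $s$ and permutes the others. Hence $s.\mu_{\theta}=\mu_{\theta^{s}}$, where $\theta^{s}(s):=\frac{\pi}{2}-\theta(s)$ and $\theta^{s}(t):=\theta(sts)$ for $t\neq s$.

\emph{Almost equivariance:} Fix $n\geq1$. For $t\in\T$ and $z\in\overline{W}$ define
\[
f(t):=\frac{\pi}{2}\max\Big\{0,\,1-\frac{|t|-1}{n}\Big\},\qquad\theta_{z}:=f\chi_{z}.
\]
Let $s\in S$. Then
\[
\theta_{z}^{s}(t)-\theta_{s.z}(t)=(f(sts)-f(t))\,\chi_{s.z}(t)\qquad\text{for all }t\in\T.
\]
Indeed, for $t\neq s$ we have $\chi_{z}(sts)=\chi_{s.z}(t)$, and for $t=s$ both sides vanish because $f(s)=\frac{\pi}{2}$. The lengths of $t$ and $sts$ differ by at most $2$. So the right-hand side has absolute value at most $\pi/n$, and it vanishes unless $t\in s.z$ and $|t|\leq n+2$. Proposition \ref{count} and \eqref{hellinger} give
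\begin{equation} \label{estimate}
\Vert s.\mu_{\theta_{z}}-\mu_{\theta_{s.z}}\Vert_{1}\leq\frac{2\pi}{n}\sqrt{D(n+2)}\leq11\sqrt{D/n}.
\end{equation}

\emph{Passing to $W$:} For $A\in Q$ consider the elements $v\in W$ that minimize $\#(N(v)\sd A)$. Comparison with $e$ shows that they satisfy
\[
|v|\leq\#A+\#(N(v)\sd A)\leq2\#A.
\]
They therefore form a finite non-empty set. Let $\nu_{A}$ be the uniform probability measure on it. The action \eqref{action} preserves the size of symmetric differences, so $\nu_{w.A}=w.\nu_{A}$. Define
\[
m_{n}^{z}:=\sum_{A\in Q}\mu_{\theta_{z}}(A)\,\nu_{A}\in\Prob(W).
\]
This depends only on the support $\{t\in z\mid|t|\leq n\}$ of $\theta_{z}$, so $m_{n}$ is locally constant. That support has at most $Dn$ elements, so $m_{n}^{z}$ lives on the ball of radius $2Dn$. The map $\mu\mapsto\sum_{A}\mu(A)\nu_{A}$ is equivariant and does not increase $\ell^{1}$-distances. Hence \eqref{estimate} gives the asserted bound for generators, and the triangle inequality along a reduced word gives it for all $w\in W$. Letting $n\rightarrow\infty$ proves amenability on $\overline{W}$, and restricting $m_{n}$ proves it on $\partial W$.
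\end{proof}

\subsection{Smallness at infinity}

\begin{proof}[Proof of Theorem \ref{B}]
``$(1)\Rightarrow(2)$'': If $C_{W}(s)$ is infinite, it contains a sequence $(w_{i})_{i}$ converging to some $z\in\partial W$. Then $w_{i}s=sw_{i}\rightarrow s.z$. Exactly one of $z$ and $s.z$ contains $s$, so $s.z\neq z$ and (1) fails.

``$(2)\Rightarrow(3)$'': For $s\in S$ and $t\in\T$ the set $\{w\mid wsw^{-1}=t\}$ is empty or a left coset of $C_{W}(s)$. So every wall is finite. Each wall is a left translate of the wall of a generator, so the diameters of the walls have a common bound $\delta$.

Consider a geodesic triangle with corners $u,v,w$. An edge on the side from $u$ to $v$ lies in the wall of some $t\in N(u)\sd N(v)$. The other two sides form a path from $u$ to $v$, so they contain an edge of the same wall. Thus the first side lies within distance $\delta$ of the other two, and $W$ is word hyperbolic.

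Now let $z\neq z'$ in $\partial W$. Choose $t\in z\sd z'$ and sequences $x_{i}\rightarrow z$, $y_{i}\rightarrow z'$ in $W$. For large $i$ we have $t\in N(x_{i})\sd N(y_{i})$, so a geodesic from $x_{i}$ to $y_{i}$ passes through the finite wall of $t$. By \eqref{upper} the products $\langle x_{i},y_{i}\rangle$ are bounded, and hence $\phi(z)\neq\phi(z')$. With Proposition \ref{comparison}, $\tilde{\phi}$ is a continuous bijection from a compact space onto a Hausdorff space. It is therefore a homeomorphism.

``$(3)\Rightarrow(1)$'': Let $w_{i}\rightarrow z\in\partial W$ and $v\in W$. Since $|w_{i}v|\rightarrow\infty$, every accumulation point $z'$ of $(w_{i}v)_{i}$ lies in $\partial W$. From
\[
\langle w_{i},w_{j}v\rangle\geq\langle w_{i},w_{j}\rangle-|v|\rightarrow\infty
\]
we get $\phi(z')=\phi(z)$, so $z'=z$. By compactness, $w_{i}v\rightarrow z$.
\end{proof}

The last step uses only that $\phi$ is injective. In (3) one may therefore replace $\tilde{\phi}$ by its restriction $\phi$ to the boundary.

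\section{Application to Hecke-von Neumann algebras} \label{sec4}

Let $q=(q_{s})_{s\in S}$ be positive numbers that agree on conjugate generators. On $\ell^{2}(W)$ put $\lambda_{v}\delta_{w}:=\delta_{vw}$ and $\rho_{s}\delta_{w}:=\delta_{ws}$. Let $P_{s}$ be the projection onto the closed span of $\{\delta_{w}\mid s\in N(w)\}$. The self-adjoint operators
\[
T_{s}^{(q)}:=\lambda_{s}+q_{s}^{-1/2}(q_{s}-1)P_{s},\qquad s\in S,
\]
generate the unital Hecke C$^{\ast}$-algebra $C_{r,q}^{\ast}(W)$ and the Hecke-von Neumann algebra $\mathcal{N}_{q}(W)$. The latter is in standard form on $\ell^{2}(W)$, with modular conjugation $J\delta_{w}=\delta_{w^{-1}}$ (see \cite[Chapter 19]{Davis}).

A von Neumann algebra $\mathcal{M}\subseteq\mathcal{B}(\mathcal{H})$ in standard form satisfies the \emph{strong condition $(\mathcal{AO})$} of \cite[Definition 2.6]{HI} if there are unital C$^{\ast}$-algebras $\mathcal{A}\subseteq\mathcal{C}\subseteq\mathcal{B}(\mathcal{H})$ such that $\mathcal{A}$ is an exact $\sigma$-weakly dense subalgebra of $\mathcal{M}$, while $\mathcal{C}$ is nuclear and commutes with $J\mathcal{A}J$ modulo the compact operators. We verify this along the lines of \cite{HiGu}, \cite{Caspers} and \cite{Klisse}.

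\begin{proof}[Proof of Corollary \ref{C}]
Let $\mathcal{A}:=C_{r,q}^{\ast}(W)$, and let $\mathcal{C}$ be generated by $\mathcal{A}$ and the $P_{s}$, $s\in S$. Equivalently, $\mathcal{C}$ is generated by the $\lambda_{s}$ and the $P_{s}$. For $t=vsv^{-1}$ the operator $\lambda_{v}P_{s}\lambda_{v}^{\ast}$ is multiplication by $\chi_{H_{t}}$ or by $1-\chi_{H_{t}}$. By Proposition \ref{model} and the Stone-Weierstrass theorem, these functions and $1$ generate $C(\overline{W})\subseteq\ell^{\infty}(W)$. The canonical isomorphism $C^{\ast}(\ell^{\infty}(W),\lambda(W))\cong\ell^{\infty}(W)\rtimes_{r}W$ of \cite[Proposition 5.1.3]{BrownOzawa} thus identifies $\mathcal{C}$ with $C(\overline{W})\rtimes_{r}W$. Amenable actions on compact spaces have nuclear crossed products \cite[Theorem 4.3.4]{BrownOzawa}. So $\mathcal{C}$ is nuclear by Theorem \ref{A}, and its subalgebra $\mathcal{A}$ is exact.

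Let $r,s\in S$. The operator $JT_{s}^{(q)}J$ commutes with $\mathcal{A}$, and it is the sum of $\rho_{s}$ and a diagonal operator. Hence $[P_{r},JT_{s}^{(q)}J]=[P_{r},\rho_{s}]$. By \eqref{cocycle} this commutator annihilates $\delta_{w}$ unless $wsw^{-1}=r$, so it has finite rank by Theorem \ref{B}. Thus the generators of $\mathcal{C}$ and of $J\mathcal{A}J$ commute modulo the compact operators, and so do the two algebras.
\end{proof}

\end{document}
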